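\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\def\bR{\mathbb{R}}
\def\bM{\mathbb{M}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Optimal smallness for the Stokes system]{The optimal smallness condition in weighted $L_q$-estimates for the stationary Stokes system with partially BMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

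\begin{abstract}
We determine, up to constant factors, how small the partial mean oscillation $\rho$ of the coefficients and the Reifenberg flatness $\gamma$ of the domain must be for the stationary Stokes system to be uniquely solvable in $W^1_q$. With $\delta$ the ellipticity constant and $m=\max\{q,q/(q-1)\}$, the conditions are $\rho\le c\,\delta^m$ and $\gamma\le c/m$, where $c$ depends only on $\delta$ and the dimension. If the direction in which the coefficients are merely measurable follows a field of small mean oscillation, the optimal condition on $\rho$ becomes $\rho\le c/m$. We obtain the corresponding sharp statements for Muckenhoupt weights.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Dirichlet problem
\begin{equation}\label{sys}
\begin{cases}
\dv(ADu)+\nabla p=\dv F&\text{in }\Omega,\\
\dv u=g&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
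\end{cases}
\end{equation}
where $\Omega\subset\bR^d$, $d\ge2$, is a bounded Reifenberg flat domain with flatness $\gamma$, and $(ADu)_{i\alpha}=A^{\alpha\beta}_{ij}D_\beta u_j$. The coefficients are variably partially BMO in the sense of Krylov \cite{Kr}. That is, on each small ball they are within $\rho$, in the mean, of a measurable function of one variable, whose direction may depend on the ball.

Dong and Kim \cite[Theorems 2.4 and 2.7]{DK} proved that \eqref{sys} is uniquely solvable in $W^1_q$, and in the weighted space with $\omega\in A_q$, if $\rho$ and $\gamma$ are small enough. Their threshold is not explicit. It depends on $d$, the ellipticity constant, $q$, and $[\omega]_{A_q}$, and also on the diameter and the flatness scale of $\Omega$. Coefficients with small oscillation in all the variables had been treated in \cite{CL,BS}.

The sharp results on such thresholds that we know of concern scalar equations. For coefficients with small oscillation in all the variables, the right size is $c/m$, where $m=\max\{q,q'\}$ and $q'=q/(q-1)$. See Balci, Diening, Giova, and Passarelli di Napoli \cite{BDGP} for interior estimates, and Balci, Byun, Diening, and Lee \cite{BBDL} for domains with Lipschitz constant $c/m$. As noted in \cite{BBDL}, level set arguments yield only exponentially small thresholds, which in that setting is a loss caused by the method.

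We show that for variably partially BMO coefficients exponential smallness is necessary, and we find the exact base. With the ellipticity constant $\delta$ normalized so that symmetric coefficients have eigenvalues in $[\delta,\delta^{-1}]$, problem \eqref{sys} is uniquely solvable in $W^1_q$ if
\begin{equation}\label{main}
\rho\le c\,\delta^{m},\qquad \gamma\le c/m,\qquad c=c(d,\delta).
\end{equation}
For large $m$, neither condition can be relaxed by more than a constant factor. Thus the integrability exponent guaranteed by an oscillation $\rho$ is
\[
\frac{\log(1/\rho)}{\log(1/\delta)}+O(1)\quad\text{as }\rho\to0.
\]
The exponential comes from the changes of direction. If the direction is fixed, or follows a field of small mean oscillation, then $\rho\le c/m$ is sufficient and optimal. This extends the linear dependence in \cite{BBDL} to the Stokes system, to Reifenberg flat domains, and to coefficients that may jump. All these statements hold with weights, for a suitably defined $m$, and no threshold depends on the size of the domain.

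The base $\delta$ comes from an algebraic fact: across the layers of an exact laminate, $(ADu:Du)^{1/2}$ changes by a factor of at most $\delta^{-1}$. The main step is a stopping time argument showing that each further factor $\delta^{-1}$ costs a factor $N\rho$ in measure. It refines the level set method of Caffarelli and Peral \cite{CP}. To make the comparison errors linear in $\rho$ and $\gamma$, we use weak type $(1,1)$ estimates and $L_{1/2}$ averages, an idea of Dong and S.~Kim \cite{DSK} that was applied to layered Stokes systems in \cite{CDX}. We pass from interior estimates and boundary growth estimates to global ones as Shen does in \cite{Sh}. The main counterexample is a staircase laminate in the spirit of \cite{Fa,AFS}, with volume fractions of order $\rho$.

Section \ref{s2} contains the main results. In Section \ref{s3} we prove a reverse H\"older's inequality whose constant does not depend on the domain. Section \ref{s4} treats coefficients of one variable, and Section \ref{s5} gives the local $L_q$-estimates. The solvability is proved in Section \ref{s6} and the optimality in Section \ref{s7}.

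\section{Main results}\label{s2}

Let $\bM$ be the space of $d\times d$ matrices with the inner product $\xi:\xi'$. We write $(Du)_{i\beta}=D_\beta u_i$ and $(a\otimes b)_{i\beta}=a_ib_\beta$. For $\delta\in(0,1)$, let $\cA_\delta$ be the set of linear maps $A:\bM\to\bM$ such that
\begin{equation}\label{ell}
|\xi|^2+|A\xi|^2\le(\delta+\delta^{-1})\,A\xi:\xi\qquad\text{for all }\xi\in\bM .
\end{equation}
Equivalently, $|A-\frac12(\delta^{-1}+\delta)\Id|\le\frac12(\delta^{-1}-\delta)$ in the operator norm. So $\cA_\delta$ is compact, convex, and closed under transposition, and its symmetric elements are those with eigenvalues in $[\delta,\delta^{-1}]$. Every $A\in\cA_\delta$ satisfies $|A|\le\delta^{-1}$ and $A\xi:\xi\ge\delta|\xi|^2$. Conversely, these two bounds imply $A\in\cA_{\delta^3/2}$. We always assume that $A:\Omega\to\cA_\delta$ is measurable.

Functions on $\Omega$ are extended by zero. We denote by $(f)_D$ the average of $f$ over $D$, by $tB$ the concentric dilate of a ball $B$, and by $\cM$ the uncentered maximal operator. We set
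\[
\av{f}_{s,B}=(|f|^s)_B^{1/s},\qquad
\av{f}_{*,B}=\sup_{t>0}\frac{t\,|\{x\in B:|f|>t\}|}{|B|},
\]
so that $\av f_{1/2,B}\le4\av f_{*,B}\le4\av f_{1,B}$. As in \cite{DK}, $\omega\in A_q(\Omega)$ means that
\[
[\omega]_{A_q}=\sup_{x\in\Omega,\ r>0}(\omega)_{\Omega\cap B_r(x)}\big(\omega^{-1/(q-1)}\big)_{\Omega\cap B_r(x)}^{q-1}<\infty .
\]
We write $L_{q,\omega}$ for $L_q(\omega\,dx)$, and $\mathring W^1_{q,\omega}(\Omega)$ for the closure of $C_0^\infty(\Omega)$ in the corresponding Sobolev space. Equations are understood in the weak sense.

\begin{assumption}[$\rho,\gamma$]\label{A1}
There is $R_1>0$ with the following property. To each ball $B=B_r(x_0)$ with $r\le R_1$ and either $B\subset\Omega$ or $x_0\in\partial\Omega$ there correspond a unit vector $e$ and a measurable $\bar A:\bR\to\cA_\delta$ such that:

(i) if $B\subset\Omega$, then $\int_B|A(x)-\bar A(x\cdot e)|\,dx\le\rho|B|$;

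(ii) if $x_0\in\partial\Omega$, then $\int_{\Omega\cap B}|A(x)-\bar A(x\cdot e)|\,dx\le\gamma|B|$ and
\begin{equation}\label{flat}
B\cap\{(x-x_0)\cdot e>\gamma r\}\subset\Omega\cap B\subset\{(x-x_0)\cdot e>-\gamma r\}.
\end{equation}
\end{assumption}

The next assumption is imposed only where stated. It holds with a constant $\nu$ if $e$ is the same for all interior balls, or if $A$ has small mean oscillation in all the variables.

\begin{assumption}\label{A2}
There is a measurable unit vector field $\nu$ on $\Omega$ such that the vectors $e$ in Assumption \ref{A1} (i) also satisfy $(|\nu\otimes\nu-e\otimes e|)_B\le\rho$.
\end{assumption}

For $q\in(1,\infty)$ and $\theta\in[0,1)$, we consider the weights $\omega$ and the number $m$ given by
\begin{equation}\label{m}
\omega=\omega_0^\theta,\quad \omega_0\in A_q(\Omega),\qquad m=\frac{\max\{q,q'\}}{1-\theta}.
\end{equation}
The unweighted case is $\theta=0$. Every $A_q$ weight has this form; see the proof of Corollary \ref{cor}.

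\begin{theorem}\label{T1}
There is $c=c(d,\delta)>0$ with the following property. Let $q,\theta,\omega,m$ be as in \eqref{m}, let $\Omega$ be a domain with $\diam\Omega\le K$, and let Assumption \ref{A1} hold with $\gamma\le c/m$. Suppose that either
\begin{enumerate}
\item[(a)] $\rho\le c\,\delta^m$, or
\item[(b)] $\rho\le c/m$ and Assumption \ref{A2} holds.
\end{enumerate}
Then for $F,g\in L_{q,\omega}(\Omega)$ with $(g)_\Omega=0$, problem \eqref{sys} has a unique solution $(u,p)\in\mathring W^1_{q,\omega}(\Omega)^d\times L_{q,\omega}(\Omega)$ with $(p)_\Omega=0$. It satisfies
\begin{equation}\label{est}
\|Du\|_{L_{q,\omega}}+\|p\|_{L_{q,\omega}}\le N\big(\|F\|_{L_{q,\omega}}+\|g\|_{L_{q,\omega}}\big),
\end{equation}
where $N=N(d,\delta,q,\theta,[\omega_0]_{A_q},R_1,K)$.
\end{theorem}

\begin{corollary}\label{cor}
For any $\omega\in A_q(\Omega)$, the conclusion of Theorem \ref{T1} holds if $\rho$ and $\gamma$ are less than a positive constant depending only on $d$, $\delta$, $q$, and $[\omega]_{A_q}$. The constant $N$ depends only on these quantities, $R_1$, and $K$.
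\end{corollary}

All three smallness conditions are optimal.

\begin{theorem}\label{T2}
There is $C=C(d,\delta)$ such that, for any $q$ and $\theta$ with $m\ge C$, the conclusion of Theorem \ref{T1} is false for some $\Omega$, $A$, and $\omega_0$ of each of the following kinds.
\begin{enumerate}
\item[(a)] $\Omega$ is a ball, $A=\mu(x)\Id$ with $\delta\le\mu\le\delta^{-1}$, and Assumption \ref{A1} holds with $\rho=C\delta^m$ and every $\gamma>0$.
\item[(b)] $\Omega$ is a ball, and Assumptions \ref{A1} and \ref{A2} hold with $\rho=C/m$ and every $\gamma>0$.
\item[(c)] $A=\Id$, and Assumption \ref{A1} holds with $\rho=0$ and $\gamma=C/m$.
\end{enumerate}
\end{theorem}

\begin{remark}
Assumption 2.2 of \cite{DK} implies Assumption \ref{A1} with both parameters equal to $N(d)\rho$. An additional right-hand side $f_0\in L_{q_1}$, as in \cite[Theorem 2.4]{DK}, is absorbed into $F$ by solving a Poisson equation in a ball containing $\Omega$. Some lower bound on $m$ is needed in Theorem \ref{T2}, since no condition on $\rho$ is required when $m=2$. We do not identify the best $c$ and $C$, nor the best $N$ in \eqref{est}.
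\end{remark}

From now on, $N$ and $c$ are positive constants depending only on $d$ and $\delta$, unless stated otherwise. Constants $N_P$ may also depend on an exponent $P$. The assumptions become weaker as $\rho$ and $\gamma$ increase, so in Sections \ref{s3}--\ref{s6} we suppose that $0<\rho\le\gamma$ and that $\gamma$ is small in terms of $d$ and $\delta$.

\section{Reverse H\"older's inequality}\label{s3}

In this section we use only \eqref{ell} and \eqref{flat}, and $\Omega$ may also be $\bR^d$ or a half space, with $R_1=\infty$. Let $e(x_0,r)$ be the vector in \eqref{flat}. Comparing the inclusions \eqref{flat} for two balls gives
\begin{equation}\label{turn}
|e(y,t)-e(x_0,r)|\le N\gamma r/t\qquad\text{if }x_0,y\in\partial\Omega,\quad B_t(y)\subset B_r(x_0).
\end{equation}
Also, $\Omega$ and its complement each occupy at least a quarter of any ball in \eqref{flat}.

Let $B$ be a ball of radius at most $R_1$. We call $(u,p)$, or just $u$, a \emph{local solution in $B$} if $(u,p)\in W^1_2(\Omega\cap B)^d\times L_2(\Omega\cap B)$, $\zeta u\in\mathring W^1_2(\Omega)^d$ for all $\zeta\in C_0^\infty(B)$, and
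\[
\dv(ADu)+\nabla p=0,\qquad\dv u=\ell\qquad\text{in }\Omega\cap B
\]
for some constant $\ell$.

\begin{lemma}\label{pressure}
Let $(u,p)$ be a local solution in $34B$, where $B\cap\Omega\ne\emptyset$. There is an open set $D$ with $\Omega\cap2B\subset D\subset\Omega\cap34B$ and $|D|\ge c|B|$ such that
\[
\|p-(p)_D\|_{L_P(D)}\le N_P\|Du\|_{L_P(D)},\qquad 2\le P<\infty .
\]
\end{lemma}

\begin{proof}
On a John domain $D$, the divergence has a right inverse from functions of mean zero in $L_s(D)$ to $\mathring W^1_s(D)^d$, for all $s\in(1,\infty)$. The bound for its gradient depends only on $d$, $s$, and the John constant \cite{ADM}. The estimate follows by testing the equation with this right inverse applied to bounded functions. So it suffices to find $D$ with John constant $N(d)$. If $2B\subset\Omega$, take $D=2B$.

Otherwise, let $x_0\in\partial\Omega\cap2B$ and let $r$ be four times the radius of $B$. For $x\in\Omega\cap B_r(x_0)$, let $y\in\partial\Omega$ be a nearest point, $t=|x-y|$, and
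\[
z_j=y+2^jt\,e(y,2^{j+1}t),\quad 0\le j\le n,\qquad\text{where } r\le2^nt<2r .
\]
Since $B_t(x)\subset\Omega$, \eqref{flat} gives $|x-z_0|\le2\gamma^{1/2}t$. Let $\Gamma_x(s)$ be the polygon with vertices $x,z_0,\dots,z_n,x_0+re(x_0,8r)$, parametrized by arc length. It lies in $B_{4r}(x_0)$. By \eqref{flat} and \eqref{turn}, the segment $[z_j,z_{j+1}]$ is at distance at least $2^{j-1}t$ from the complement of $\Omega$, and the last segment is at distance at least $r/2$. Hence, for a small $c$, the balls with center $\Gamma_x(s)$ and radius $c(t+s)$ lie in $\Omega\cap B_{8r}(x_0)$. Let $D$ be their union over all $x$ and $s$. A John curve for a point of such a ball goes to the center of the ball and then follows $\Gamma_x$ to the common endpoint.
\end{proof}

\begin{lemma}\label{RH}
If $u$ is a local solution in $B$, then $\av{Du}_{2,B/2}\le N\av{Du}_{1/2,B}$.
\end{lemma}

\begin{proof}
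Let $B'$ be a ball of radius $t$ that meets $\Omega$ and satisfies $34B'\subset B$. Put $u_0=(u)_{2B'}$ if $2B'\subset\Omega$, and $u_0=0$ otherwise. Test the equation with $\zeta^2(u-u_0)$, where $\zeta$ is a cutoff between $B'$ and $2B'$, after subtracting $(p)_D$ from $p$. By Lemma \ref{pressure}, the Sobolev--Poincar\'e inequality, and the bound $|\ell|\le N|Du|$ in $\Omega\cap B$,
\begin{align*}
\av{Du}_{2,B'}^2&\le N\av{Du}_{2,34B'}\big(t^{-1}\av{u-u_0}_{2,2B'}+|\ell|\big)\\
&\le N\av{Du}_{2,34B'}\av{Du}_{2d/(d+1),34B'} .
\end{align*}
By H\"older's inequality, $\av{Du}_{2,B'}\le N\av{Du}_{2,34B'}^{1-\vartheta}\av{Du}_{1/2,34B'}^{\vartheta}$ with $\vartheta=\vartheta(d)>0$.

Let $r$ be the radius of $B$, and let $Y<\infty$ be the supremum of $t^{2d}\av{Du}_{2,B_t(y)}$ over all $B_{2t}(y)\subset B$. Covering $B_t(y)$ by $N$ balls $B'$ of radius $t/68$, we get $Y\le NY^{1-\vartheta}(r^{2d}\av{Du}_{1/2,B})^\vartheta$. The lemma follows.
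\end{proof}

\section{H\"older and weak type estimates}\label{s4}

For $A\in\cA_\delta$ and a unit vector $e$, put $\Pi=I-e\otimes e$ and
\[
J(A,e)\xi=\xi\Pi+\Pi(A\xi)(e\otimes e)+(\operatorname{tr}\xi)\,e\otimes e,\qquad [\xi]_A=(A\xi:\xi)^{1/2}.
\]
The three terms of $J(A,e)Du$ are mutually orthogonal. They record the tangential derivatives, the tangential part of the conormal derivative, and the divergence.

\begin{lemma}\label{alg}
If $A,A'\in\cA_\delta$ and $J(A,e)\xi=J(A',e)\xi'$, then $[\xi']_{A'}\le\delta^{-1}[\xi]_A$.
\end{lemma}

\begin{proof}
We have $\xi'-\xi=a\otimes e$ with $a\cdot e=0$, and $(A'\xi'-A\xi)e$ is parallel to $e$. Hence $(\xi'-\xi):(A'\xi'-A\xi)=0$. Put $w=[\xi]_A$ and $X_\pm=(\xi\pm A\xi)/2$. Since $|X_+|^2-|X_-|^2=w^2$, we can write $|X_+|=w\cosh t$ and $|X_-|=w\sinh t$, where $0\le2t\le\log(1/\delta)$ by \eqref{ell}. With the same notation for $\xi'$,
\begin{align*}
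w^2+w'^2&=\xi:A'\xi'+\xi':A\xi=2(X_+:X_+'-X_-:X_-')\\
&\le2ww'\cosh(t+t')\le(\delta+\delta^{-1})ww'.
\end{align*}
This implies $w'\le\delta^{-1}w$.
\end{proof}

In particular, $J(A,e)$ is invertible on $\bM$. By compactness, $J$ and $J^{-1}$ are bounded and Lipschitz in $(A,e\otimes e)$, with constant $N$. For a local solution $u$ we write
\[
U_e=J(A(x),e)Du .
\]

Now let $\bar A=\bar A(x\cdot e)$ take values in $\cA_\delta$, let $\bar J=J(\bar A,e)$, and let $H$ be $\bR^d$ or a half space with inner normal $e$. A local solution for the coefficients $\bar A$ and the domain $H$ is called a \emph{frozen solution}. Put $\bM_H=\bM$ if $H=\bR^d$, and $\bM_H=\{a\otimes e:a\in\bR^d\}$ otherwise.

\begin{lemma}\label{frozen}
Let $(v,\pi)$ be a frozen solution in a ball $B$ of radius $r$. Put $V=\bar JDv$ and $V_0=\pi+(\bar ADv)e\cdot e$. For every $\Theta\in\bM_H$,
\[
\|V-\Theta\|_{L_\infty(H\cap B/2)}+r^{1/2}\big[(V,V_0)\big]_{C^{1/2}(H\cap B/2)}\le N\av{V-\Theta1_H}_{1/2,B}.
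\]
Moreover, $V\in\bM_H$ on $\partial H\cap B/2$.
\end{lemma}

\begin{proof}
For $\Theta=0$, with the $L_2$ average on the right, this is \cite[Lemma 4.1]{DK} for interior balls and for half balls. Lemma \ref{RH} and a covering give the stated form. In general, $\bar J^{-1}\Theta=\Theta\Pi+a(x\cdot e)\otimes e$ is the gradient of a frozen solution with pressure $-(\bar A\bar J^{-1}\Theta)e\cdot e$, and we subtract this solution from $(v,\pi)$. The last assertion holds because $V\Pi=(Dv)\Pi$ is continuous up to $\partial H$, where $v=0$.
\end{proof}

The divergence maps the completion of $C_0^\infty(H)^d$ in the norm $\|D\cdot\|_{L_2}$ onto $L_2(H)$, by the scale invariant estimate on balls and half balls. So, by the Lax--Milgram theorem, for $(F,g)\in L_2(H)$ the problem \eqref{sys} with $\bar A$ and $H$ has a unique solution $(w,\varpi)$ with $w$ in this completion and $\varpi\in L_2(H)$. The operator $\cS(F,g)=(Dw,\varpi)$ is bounded on $L_2(H)$. Testing each system with the solution of the other shows that $\cS^*$ is the same operator for $\bar A^\top$.

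\begin{lemma}\label{weak}
The operator $\cS$ is of weak type $(1,1)$ with constant $N$.
\end{lemma}

\begin{proof}
Let $\Psi(x)(\xi,\pi)=(J(\bar A^\top,e)\xi,\ \pi+(\bar A^\top\xi)e\cdot e)$. Since $\Psi$ and $\Psi^{-1}$ are bounded, it suffices to treat $\cS_1=\cS\Psi^\top$. Let $b\in L_2$ have mean zero and be supported in a cube in $H$ with center $y$ and diameter $r$. Let $R=2^jr$ with $j\ge1$, and let $G\in L_2(H)$ vanish outside $B_{2R}(y)\setminus B_R(y)$. Then $\cS^*G$ comes from a frozen solution for $\bar A^\top$ in $B_R(y)$, so Lemma \ref{frozen} gives
\[
\Big|\int\cS_1b\cdot G\Big|=\Big|\int b\cdot\Psi\cS^*G\Big|\le N2^{-j/2}R^{-d/2}\|b\|_{L_1}\|G\|_{L_2}.
\]
By duality, H\"older's inequality, and summation in $j$, we get $\|\cS_1b\|_{L_1(H\setminus B_{2r}(y))}\le N\|b\|_{L_1}$. The Calder\'on--Zygmund decomposition completes the proof.
\end{proof}

\begin{lemma}\label{comp}
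Let $B=B_r(x_0)$, $e$, and $\bar A$ be as in Assumption \ref{A1}. Put $\varepsilon=\rho$ and $H=\bR^d$ in case (i), and $\varepsilon=\gamma$ and $H=\{(x-x_0)\cdot e>\gamma r\}$ in case (ii). For each local solution $u$ in $B$ there is a frozen solution $v$ in $B/4$ such that $W=U_e-\bar JDv$ satisfies
\[
\av W_{*,B/4}\le N\varepsilon^{1-1/s}\av{Du}_{s,B/2}\qquad\text{for all }s\in[2,\infty),
\]
with $N$ independent of $s$.
\end{lemma}

\begin{proof}
We may take $x_0=0$, $r=1$, and $x\cdot e=x_1$. In case (i), let $\chi=1$ and $\Sigma=\emptyset$. In case (ii), let $\Sigma=\{|x_1|<2\gamma\}\cap B/2$, and let $\chi(x_1)\in[0,1]$ vanish for $x_1\le\gamma$, equal $1$ for $x_1\ge2\gamma$, and satisfy $|\chi'|\le2/\gamma$. Put $z=(\chi-1)u$. In case (ii), $u=0$ for $x_1<-\gamma$, so integration in $x_1$ gives
\[
\|Dz\|_{L_1(B/4)}\le N\|Du\|_{L_1(\Sigma)} .
\]
Let
\[
G=\big((\bar A-A)Du+\bar ADz,\ \dv z\big)1_{H\cap B/4},\qquad(Dw,\varpi)=\cS G .
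\]
Then $(v,\pi)=(\chi u-w,\,p-\varpi)$ is a frozen solution in $B/4$. With $v$ and $w$ extended by zero outside $H$, we have
\[
W=(J(A,e)-\bar J)Du+\bar J(Dw-Dz)\qquad\text{in }B/4.
\]
By Lemma \ref{weak}, $\av W_{*,B/4}\le N\int_{\Omega\cap B/2}(|A-\bar A|+1_\Sigma)|Du|\,dx$. The first factor of the integrand is bounded by $N$ and has integral at most $N\varepsilon$. Now apply H\"older's inequality.
\end{proof}

\section{$L_q$-estimates for local solutions}\label{s5}

Let $u$ be a local solution in a ball $B$, and put $f=[Du]_A^{1/2}$. Thus $(f)_{B'}^2$ is comparable to $\av{Du}_{1/2,B'}$. For a cube $Q$, let $Q^*$ be the concentric ball of radius $\diam Q$. We can cover $B/2$ by $N(d)$ cubes $Q_0$ of size comparable to $B$ with $Q_0^*\subset B$. Fix one of them. For dyadic subcubes $Q$ of $Q_0$, define
\[
a(Q)=(f)_{Q^*},\qquad b(Q)=\max\{a(R):R\text{ dyadic},\ Q\subset R\subset Q_0\}.
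\]
We may assume $a(Q_0)>0$. If $Q$ has generation $k$ and $1\le t\le2^{k-1}$, then $tQ^*\subset R^*$ for an ancestor $R$ of size comparable to $tQ^*$. Hence
\begin{equation}\label{anc}
tQ^*\subset B,\qquad(f)_{tQ^*}\le Nb(Q).
\end{equation}

For $\lambda\ge b(Q)$, let $\cF(Q,\lambda)$ be the family of maximal cubes among the \emph{parents} of the dyadic cubes $R\subset Q$ with $a(R)>\lambda$. Let $|\cF(Q,\lambda)|$ be the measure of its union. By maximality and Lebesgue's differentiation theorem,
\begin{equation}\label{F1}
b(R)\le\lambda\ \text{ for }R\in\cF(Q,\lambda),\qquad f\le\lambda\ \text{ a.e. in }Q\setminus\textstyle\bigcup\cF(Q,\lambda).
\end{equation}
If $f\le\lambda'+h$ on $Q^*$, with $\lambda'<\lambda$ and $h\ge0$, then
\begin{equation}\label{F2}
|\cF(Q,\lambda)|\le2^d\,|\{\cM(h1_{Q^*})>\lambda-\lambda'\}| .
\end{equation}

We first improve Lemma \ref{comp} so that the error is linear in $\varepsilon$.

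\begin{lemma}\label{lin}
In Lemma \ref{comp} we have $\av W_{*,B/4}\le N\varepsilon\av{Du}_{1/2,B}$.
\end{lemma}

\begin{proof}
Let $Q$ have generation at least $8$, let $b(Q)\le\lambda$, and suppose that $Q^*$ meets $\Omega$. If $8Q^*\subset\Omega$, which is always so in case (i), let $B'=8Q^*$. Otherwise, let $B'$ have radius $72\diam Q$ and center in $\partial\Omega\cap8Q^*$. Then $Q^*\subset B'/8$ and $B'\subset80Q^*$. Apply Lemma \ref{comp} in $B'$ with $s=2$. Together with Lemmas \ref{RH} and \ref{frozen} and \eqref{anc}, it gives
\[
f\le N_1\lambda+h\ \text{ on }Q^*,\qquad(h)_{Q^*}\le N\varepsilon^{1/4}\lambda .
\]
With $\Lambda=N_1+1$, \eqref{F2} yields $|\cF(Q,\Lambda\lambda)|\le N\varepsilon^{1/4}|Q|$. This is trivially true if $Q^*$ does not meet $\Omega$. By \eqref{F1} we can iterate it.

Define $s$ by $\Lambda^{2s}=\varepsilon^{-1/8}$. As $\varepsilon$ is small, $s\ge2$ and
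\[
(f^{2s})_Q\le(\Lambda\lambda)^{2s}\sum_{k\ge0}(N\Lambda^{2s}\varepsilon^{1/4})^k\le2(\Lambda\lambda)^{2s}.
\]
Summing over the cubes of generation $8$, we get $\av{Du}_{s,B/2}\le N\av{Du}_{1/2,B}$. Since $\varepsilon^{-1/s}=\Lambda^{16}$, the assertion follows from Lemma \ref{comp}.
\end{proof}

\subsection{Arbitrary directions}

Coefficients that are nearly layered in two different directions are nearly constant.

\begin{lemma}\label{two}
Let $0<\epsilon\le1$ and $B\subset\Omega$. Suppose that $(|A-\bar A(x\cdot e)|)_B\le\epsilon$ and $(|A-\bar A'(x\cdot e')|)_B\le\epsilon$, where $\bar A$ and $\bar A'$ take values in $\cA_\delta$. Then either $|e\otimes e-e'\otimes e'|\le\epsilon^{1/2}$, or $(|A-A_0|)_{B/2}\le N\epsilon^{1/2}$ for a constant $A_0\in\cA_\delta$.
\end{lemma}

\begin{proof}
Let $B=B_1(0)$. If the first alternative fails, there is a unit vector $z\perp e'$ with $z\cdot e\ge\epsilon^{1/2}/2$. Translations along $z$ preserve $\bar A'(x\cdot e')$. Comparing $\bar A(x\cdot e)$ on $B_{3/4}(0)$ with such translates, we get
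\[
\int_{-1/2}^{1/2}|\bar A(s+t)-\bar A(s)|\,ds\le N\epsilon\qquad\text{for }|t|\le\epsilon^{1/2}/8 .
\]
A shift of length at most $1$ consists of at most $N\epsilon^{-1/2}$ such shifts. So the integral of $|\bar A(s)-\bar A(s')|$ over $(-1/2,1/2)^2$ is at most $N\epsilon^{1/2}$. Take $A_0=\bar A(s')$ for a suitable $s'$.
\end{proof}

\begin{proposition}\label{sharp}
There is $c=c(d,\delta)$ such that, if $P\ge2$, $\rho\le c\,\delta^P$, and $u$ is a local solution in $B\subset\Omega$, then
\begin{equation}\label{intRH}
\av{Du}_{P,B/2}\le N_P\av{Du}_{1/2,B}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\rho=c\,\delta^P$ with $c\le1$. The constants $N$ below do not depend on $c$ or $P$. Define $L$, $\eta$, $\kappa$, and $t_0>0$ by
\[
L=\delta^{-1/2},\qquad\eta=\rho^{1/(9d)},\qquad\kappa=\rho^{1/(2d)},\qquad(1+3t_0)^2=\delta^{-1/(18d)} .
\]
Then $1+3t_0\le L$, and $\eta$ and $\kappa$ are as small as we please if $c$ is small. Introduce the norms and functions
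\[
\|\Theta\|_e=\max_{A'\in\cA_\delta}[J(A',e)^{-1}\Theta]_{A'},\qquad f_e=\|U_e\|_e^{1/2}.
\]
By Lemma \ref{alg} and the Lipschitz continuity of $J$ and $J^{-1}$,
\begin{equation}\label{fe}
f\le f_e\le Lf,\qquad|f_e-f_{e'}|\le N|e\otimes e-e'\otimes e'|\,f .
\end{equation}
We consider only cubes of generation at least $k_0$, the least integer with $2^{k_0}\ge32/\kappa$.

\emph{Step 1: approximation by a laminate.} Let $e_Q$ and $\bar A_Q$ correspond to the ball $16Q^*$ in Assumption \ref{A1}. We claim that there are $\Theta_Q\in\bM$ with $|\Theta_Q|\le Nb(Q)^2$ and a function $h_Q$ on $2Q^*$ such that
\begin{equation}\label{lam}
\begin{gathered}
\|U_{e_Q}-\Theta_Q\|_{e_Q}^{1/2}\le(\eta+h_Q)b(Q),\qquad|A-\bar A_Q|^{1/2}\le h_Q\qquad\text{on }2Q^*,\\
|\{h_Q>t\}|\le N\rho\,t^{-2}|Q|\qquad\text{for }t>0 .
\end{gathered}
\end{equation}
Normalize $b(Q)=1$, and write $e=e_Q$ and $B'=16Q^*$. Let $e'$ and $\bar A'$ correspond to $\kappa^{-1}B'$. By \eqref{anc} and Lemmas \ref{lin} and \ref{frozen} in that ball, there is $\Theta'$ with $|\Theta'|\le N$ and
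\[
\av{U_{e'}-\Theta'}_{1/2,B'}\le N(\kappa^{1/2}+\kappa^{-d}\rho)\le N\rho^{1/(4d)} .
\]
Apply Lemma \ref{two} in $B'$ with $\epsilon=\kappa^{-d}\rho=\rho^{1/2}$. Put $\Theta_Q=\Theta'$ in its first alternative, and $\Theta_Q=J(A_0,e)J(A_0,e')^{-1}\Theta'$ in the second. Since $U_e=J(A,e)J(A,e')^{-1}U_{e'}$, in both cases
\[
\av{U_e-\Theta_Q}_{1/2,B'/2}\le N\rho^{1/(4d)} .
\]
Now write $U_e=V+W$, $V=\bar JDv$, by Lemma \ref{comp} in $B'$. By Lemmas \ref{lin} and \ref{frozen},
\[
\av W_{*,B'/4}\le N\rho,\qquad\|V-\Theta_Q\|_{L_\infty(B'/8)}\le N\av{V-\Theta_Q}_{1/2,B'/4}\le N\rho^{1/(4d)} .
\]
As $N\rho^{1/(8d)}\le\eta$, this proves \eqref{lam} with $h_Q=N|W|^{1/2}+|A-\bar A_Q|^{1/2}$.

Put $\tau_Q=\|\Theta_Q\|_{e_Q}^{1/2}$. Since $(h_Q)_{2Q^*}\le N\rho^{1/2}\le\eta$, \eqref{fe} and \eqref{lam} give
\begin{equation}\label{tau}
|f_{e_Q}-\tau_Q|\le(\eta+h_Q)b(Q)\ \text{ on }2Q^*,\qquad\tau_Q\le(L+N\eta)b(Q).
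\end{equation}

\emph{Step 2: the stopping time.} Call a pair $(Q,T)$ \emph{admissible} if $b(Q)\le T$ and $\tau_Q\le T$. Given such a pair, we construct admissible pairs $(Q',T')$, with disjoint $Q'\subset Q$ and with $T'\ge T$, such that
\begin{equation}\label{step}
f\le(1+2t_0)T\ \text{ a.e. in }Q\setminus\textstyle\bigcup Q',\qquad\displaystyle\sum (T')^{2P}|Q'|\le\tfrac12T^{2P}|Q| .
\end{equation}
On $Q^*$ we have $f\le f_{e_Q}\le(1+\eta+h_Q)T$. Since $\cM$ is bounded on weak $L_2$, \eqref{F2} gives
\begin{equation}\label{meas}
|\cF(Q,(1+t)T)|\le N\rho\,t^{-2}|Q|\qquad\text{for }t\ge2\eta .
\end{equation}
In particular, the cubes $R\in\cF(Q,(1+t_0)T)$ have total measure at most $N\rho|Q|$. Each of them lies in a cube $S\in\cF(Q,(1+2\eta)T)$, and $\tau_S\le(L+N\eta)T$ by \eqref{F1} and \eqref{tau}. Put $T_2=(1+3t_0)LT$. By \eqref{tau}, $(Q',T_2)$ is admissible whenever $b(Q')\le(1+2t_0)T$. We sort the cubes $R$ into three classes.

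\emph{Class 1: $(h_S)_{2R^*}>\eta$.} Such an $R$ lies in $\{\cM(h_S1_{2S^*})>\eta\}$. By \eqref{lam} and \eqref{meas}, these cubes have total measure at most
\[
\sum_SN\rho\,\eta^{-2}|S|\le N\rho^2\eta^{-4}|Q|\le N\rho\,\eta^{1/2}|Q| .
\]
We select the pairs $(R,T_2)$.

For the other cubes $R$, both $(|A-\bar A_S|)_{2R^*}$ and $(|A-\bar A_R|)_{2R^*}$ are at most $N\eta$. By Lemma \ref{two}, each can be placed in one of the next two classes.

\emph{Class 2: $|e_R\otimes e_R-e_S\otimes e_S|\le N\eta^{1/2}$.} By \eqref{tau} for $R$, then \eqref{fe}, and then \eqref{tau} for $S$,
\[
\tau_R\le(f_{e_R})_{R^*}+N\eta T\le(f_{e_S})_{R^*}+N\eta^{1/2}T\le\tau_S+N\eta^{1/2}T\le T_1,
\]
where $T_1=(1+N\eta^{1/2})LT$. Also $b(R)\le(1+t_0)T\le T_1$. We select the pairs $(R,T_1)$.

\emph{Class 3: $(|A-A_0|)_{R^*}\le N\eta^{1/2}$ for a constant $A_0\in\cA_\delta$.} Define the constant $\bar f=[J(A_0,e_R)^{-1}\Theta_R]_{A_0}^{1/2}$. By \eqref{lam}, $|f-\bar f|\le hT$ on $R^*$, where
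\[
h=N(\eta+h_R+|A-A_0|^{1/2}),\qquad|\{x\in R^*:h>t\}|\le N\eta^{1/2}t^{-2}|R| .
\]
Thus $\bar f\le a(R)+N\eta^{1/4}T\le(1+\frac32t_0)T$, and \eqref{F2} gives $|\cF(R,(1+2t_0)T)|\le N\eta^{1/2}|R|$. We select the pairs $(Q',T_2)$ with $Q'\in\cF(R,(1+2t_0)T)$.

The first part of \eqref{step} follows from \eqref{F1}. For the second, we have
\[
\sum(T')^{2P}|Q'|\le N\rho\,\delta^{-P}\Big[(1+N\eta^{1/2})^{2P}+\eta^{1/2}(1+3t_0)^{2P}\Big]T^{2P}|Q| .
\]
Since $\eta^{1/2}\le\delta^{P/(18d)}=(1+3t_0)^{-2P}$, the bracket is bounded by $N$ uniformly in $P$. As $\rho\,\delta^{-P}=c$, \eqref{step} holds for small $c$.

\emph{Step 3: iteration.} Iterating \eqref{step}, we get $(f^{2P})_Q\le2(1+2t_0)^{2P}T^{2P}$ for each admissible pair, because the cubes selected in the $k$th round have total measure at most $2^{-k}|Q|$. If $Q$ has generation $k_0$, then $(Q,2Lb(Q))$ is admissible and $b(Q)\le N_P(f)_B$. Summing over these cubes proves \eqref{intRH}.
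\end{proof}

\subsection{Slowly turning directions and the boundary}

\begin{lemma}\label{excess}
Let $u$ be a local solution in $B_R=B_R(x_0)$. Suppose that either $x_0\in\partial\Omega$ and $\varepsilon=\gamma$, or $B_R\subset\Omega$, Assumption \ref{A2} holds, and $\varepsilon=\rho$. Let $e(r)$ be the direction for $B_r=B_r(x_0)$, and let $G(r)=\av{Du}_{1/2,B_r}$. Then
\begin{equation}\label{growth}
G(r)\le N(R/r)^{N\varepsilon}G(R),\qquad0<r\le R .
\end{equation}
Moreover, there are $\kappa=\kappa(d,\delta)\in(0,1)$ and $\Theta_k\in\bM$ such that, with $r_k=\kappa^kR$, we have $|\Theta_k|\le NG(r_k)$ and
\begin{equation}\label{osc}
\av{U_{e(r_k)}-\Theta_k1_\Omega}_{1/2,B_{r_k}}\le N\varepsilon|\Theta_k|+N2^{-k}G(R).
\end{equation}
\end{lemma}

\begin{proof}
For $r\le R$, let $H$ and $V=\bar JDv$ be given by Lemma \ref{comp} in $B_r$. Define
\[
E(r)=\min_{\Theta\in\bM_H}\av{U_{e(r)}-\Theta1_\Omega}_{1/2,B_r},
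\]
and let $\Theta(r)$ be a minimizer. Then $E(r)+|\Theta(r)|$ is comparable to $G(r)$. Let $\varepsilon\le\kappa\le1/16$. By \eqref{turn} or Assumption \ref{A2},
\begin{equation}\label{ee}
|e(r)\otimes e(r)-e(\kappa r)\otimes e(\kappa r)|\le N\kappa^{-d}\varepsilon .
\end{equation}
Inside $B_r$, the sets $\Omega$ and $H$ differ by a set of measure at most $N\varepsilon r^d$. Hence, by Lemma \ref{lin},
\[
\av{V-\Theta(r)1_H}_{1/2,B_{r/4}}\le NE(r)+N\varepsilon G(r).
\]
Let $\Theta'$ be the value of $V$ at the point of $\overline H$ nearest to $x_0$. By Lemma \ref{frozen}, $\Theta'\in\bM_H$, $|\Theta'|\le NG(r)$, and $|V-\Theta'|\le N\kappa^{1/2}(E(r)+\varepsilon G(r))$ on $H\cap B_{\kappa r}$. We use $\Theta'$ as a competitor for $E(\kappa r)$. In the boundary case we first multiply it on the right by $e(\kappa r)\otimes e(\kappa r)$, which changes it by at most $N\kappa^{-d}\varepsilon G(r)$. By Lemma \ref{lin} and \eqref{ee},
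\[
E(\kappa r)\le N\kappa^{1/2}E(r)+N\kappa^{-3d}\varepsilon G(r).
\]
Fix $\kappa$ so that $N\kappa^{1/2}\le1/8$. Averaging over $B_{\kappa r}$ and using \eqref{ee} again, we also find $|\Theta(\kappa r)-\Theta(r)|\le NE(r)+N\varepsilon G(r)$.

Put $E_k=E(r_k)$, $\Theta_k=\Theta(r_k)$, and $a_k=|\Theta_k|$. For small $\varepsilon$ we have shown that
\[
E_{k+1}\le\tfrac14E_k+N_1\varepsilon a_k,\qquad|a_{k+1}-a_k|\le N_1(E_k+\varepsilon a_k),
\]
with $N_1=N_1(d,\delta)\ge1$. If $16N_1^2\varepsilon\le1$, it follows that
\[
E_{k+1}-4N_1\varepsilon a_{k+1}\le\tfrac12(E_k-4N_1\varepsilon a_k).
\]
Thus $E_k\le4N_1\varepsilon a_k+2^{-k}E_0$, which gives \eqref{osc}. In turn, $a_{k+1}\le(1+N\varepsilon)a_k+N2^{-k}E_0$. Therefore $a_k+E_k\le N(1+N\varepsilon)^kG(R)$, and \eqref{growth} follows.
\end{proof}

\begin{proposition}\label{coh}
Under Assumption \ref{A2}, the condition $\rho\le c\,\delta^P$ in Proposition \ref{sharp} can be replaced by $\rho\le c/P$.
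\end{proposition}

\begin{proof}
We may assume $\rho=c/P$ and $\av{Du}_{1/2,B}=1$. Put $U=J(A,\nu)Du$ and $h=\log(1+|U|)$. Apply Lemma \ref{excess} with $x_0\in\frac34B$ and with $R$ a quarter of the radius of $B$. By the Cauchy--Schwarz inequality and Lemma \ref{RH},
\[
\av{U-U_{e(r_k)}}_{1/2,B_{r_k/2}}\le N\rho\av{Du}_{1,B_{r_k/2}}\le N\rho\,G(r_k).
\]
Let $k_0$ be the least integer with $2^{-k_0}\le\rho$. By \eqref{osc}, for $k\ge k_0$,
\[
\av{U-\Theta_k}_{1/2,B_{r_k/2}}\le N\rho\,(1+|\Theta_k|).
\]
Every cube $Q\subset\frac34B$ with $\diam Q\le r_{k_0}$ lies in such a ball of comparable size. By Chebyshev's inequality, $|h-c_Q|\le N\rho$ on at least three quarters of $Q$, where $c_Q=\log(1+|\Theta_k|)$.

By the John--Str\"omberg theorem \cite{St}, this property for all subcubes implies $\|h\|_{\mathrm{BMO}(Q)}\le N\rho$. If $c$ is small, the John--Nirenberg inequality gives $(e^{P|h-c_Q|})_Q\le N$. For cubes of diameter $r_{k_0}$ we have $c_Q\le N_P$. Covering $B/2$ by such cubes, we obtain \eqref{intRH}.
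\end{proof}

\begin{proposition}\label{full}
Let $P\ge2$ and $\gamma\le c/P$, where $c=c(d,\delta)$ is small. Let $\rho$ be as in Proposition \ref{sharp} or Proposition \ref{coh}. If $(u,p)$ is a local solution in any ball $B$, then
\[
\av{|Du|+|p|}_{P,B/2}\le N_P\av{|Du|+|p|}_{1,B}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{pressure} and a covering, it suffices to prove \eqref{intRH} for all balls. Scale so that $B$ has radius $1$ and $\av{Du}_{1/2,B}=1$. For $x\in\Omega\cap B/2$, let $t(x)=\min\{\dist(x,\partial\Omega),1/8\}$. If $t(x)<1/8$, apply \eqref{growth} at a nearest boundary point with $R=1/4$. In all cases we get $\av{Du}_{1/2,B_{t(x)}(x)}\le Nt(x)^{-N\gamma}$. The interior estimate then gives
\[
\int_{B_{t(x)/2}(x)}|Du|^P\le N_P\,t(x)^{d-N\gamma P}.
\]
By \eqref{flat}, there is $n=n(d)$ such that each cube of diameter at most $1/2$ has a dyadic subcube of generation $n$ that misses $\partial\Omega$. So at most $(2^{nd}-1)^k$ of its subcubes of generation $nk$ meet $\partial\Omega$. Consequently,
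\[
|\{x\in B:\dist(x,\partial\Omega)<t\}|\le Nt^\sigma,\qquad\sigma=\sigma(d)>0 .
\]
Choose disjoint balls $B_{t(x_i)/10}(x_i)$ whose fivefold dilates cover $\Omega\cap B/2$, and group them by size. We get $\int_{B/2}|Du|^P\le N_P\sum_{j\ge0}2^{j(N\gamma P-\sigma)}$, which is at most $N_P$ if $N\gamma P\le\sigma/2$.
\end{proof}

\section{Weighted estimates}\label{s6}

We use the following weighted form of a theorem of Shen \cite{Sh}, due to Auscher and Martell \cite[Theorem 3.14]{AM}. Here $RH_s$ is the reverse H\"older class.

\begin{proposition}\label{AM}
Let $1\le p_0<q<P<\infty$, and let $\cT$ be a bounded sublinear operator on $L_{p_0}(\bR^d)$. Suppose that $\av{\cT G}_{P,B}\le N_0\av{\cT G}_{p_0,2B}$ for all balls $B$ and all bounded $G$ with compact support outside $3B$. If $\omega\in A_{q/p_0}(\bR^d)\cap RH_{(P/q)'}$, then there is $N_1$ such that $\|\cT G\|_{L_{q,\omega}}\le N_1\|G\|_{L_{q,\omega}}$ for all bounded $G$ with compact support.
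\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
In this proof constants may depend on all the parameters listed after \eqref{est}. Put $P=m+2$. If $c=c(d,\delta)$ is small, Proposition \ref{full} applies.

For $(F,g)\in L_2(\bR^d)$, let $(u,p)$ be the unique solution of \eqref{sys} in $\mathring W^1_2(\Omega)^d\times L_2(\Omega)$ with $g-(g)_\Omega$ in place of $g$ and with $(p)_\Omega=0$. Set $\cT(F,g)=(Du,p)$. By \cite[Remark 3.3 and Lemma 3.4]{DK}, $\cT$ is well defined and bounded on $L_2$. Its adjoint is the same operator for $A^\top$, which satisfies the same assumptions.

Both operators satisfy the reverse H\"older hypothesis of Proposition \ref{AM} for every $p_0\ge1$. For balls of radius at most $K$, this follows from Proposition \ref{full} and a covering. If a larger ball $B$ meets $\Omega$, then $\Omega\subset3B$ and there is nothing to prove. Applying Proposition \ref{AM} componentwise with $p_0=2$ and no weight, we see that $\cT^*$ is bounded on $L_{m+1}$. Hence $\cT$ is bounded on $L_{p_0}$ with $p_0=(m+1)'$.

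Define $\theta_1\in(\theta,1)$ by $\max\{q,q'\}=(1-\theta_1)(m+1)$. We use Wolff's extension theorem \cite[Theorem 1.1]{KM}. It states that a weight $v$ on $\Omega$ extends to a weight in $A_q(\bR^d)$ if, for some $s>1$, the products $(v^s1_\Omega)_B\,(v^{-s/(q-1)}1_\Omega)_B^{q-1}$ are bounded over all balls, and its proof controls the $A_q$ constant of the extension. Applied to $v=\omega_0^{\theta/\theta_1}$, it shows that $\omega$ has an extension $\tilde\omega$ with $\tilde\omega^{1/\theta_1}\in A_q(\bR^d)$. By \cite[Proposition 2.1 (vii)]{AM}, this means that
\[
\tilde\omega\in A_{1+\theta_1(q-1)}\cap RH_{1/\theta_1}.
\]
We have $1+\theta_1(q-1)\le q/p_0$ because $(1-\theta_1)(m+1)\ge q'$. We have $(P/q)'\le1/\theta_1$ because $(1-\theta_1)P\ge q$. Proposition \ref{AM} now gives \eqref{est} for the $W^1_2$ solution with bounded data.

The zero extension of $u$ vanishes on a fixed portion of the ball with center $x\in\Omega$ and radius $2\dist(x,\partial\Omega)$. This gives the pointwise Hardy inequality $|u(x)|\le N\dist(x,\partial\Omega)\cM(Du)(x)$ a.e. So $u/\dist(\cdot,\partial\Omega)$ is controlled by $Du$ in $L_{q,\omega}$. Cutting off near $\partial\Omega$ and mollifying, we see that $u\in\mathring W^1_{q,\omega}(\Omega)^d$. Existence and \eqref{est} for general data follow by density.

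For uniqueness, let $(u,p)$ solve the problem with zero data. The weight $\omega^{1-q'}$ has the form \eqref{m} for the exponent $q'$, with the same $\theta$ and $m$. Hence the problem for $A^\top$ with bounded data $(F,g)$, $(g)_\Omega=0$, has a solution in the dual weighted space. Testing each system with the solution of the other gives $\int_\Omega(Du:F+pg)=0$. Therefore $Du=0$ and $p=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $x\in\Omega$ and $r\le R_1$, the set $D=\Omega\cap B_r(x)$ has measure at least $c(d)r^d$. By Jensen's inequality, $(\omega)_D\le[\omega]_{A_q}(\omega^{1/2})_D^2$. Hence $\av\omega_{1,B}\le N(d)[\omega]_{A_q}\av\omega_{1/2,3B}$ for all balls of radius at most $R_1/2$. Gehring's lemma, in the form \cite[Proposition 3.7]{DK}, gives $\av\omega_{s,B}\le N\av\omega_{1,8B}$ for balls of radius at most $c(d)R_1$, with $s>1$ and $N$ depending only on $d$ and $[\omega]_{A_q}$. The same applies to $\omega^{1-q'}\in A_{q'}(\Omega)$.

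So, for some $s=s(d,q,[\omega]_{A_q})>1$, the weight $\omega^s$ satisfies the $A_q(\Omega)$ condition on small balls. By a covering it does so on all balls, with a constant that also depends on $K/R_1$. Apply Theorem \ref{T1} with $\theta=1/s$.
\end{proof}

\section{Counterexamples}\label{s7}

We prove Theorem \ref{T2}. Let $P=m-1$, which is large. In each case we construct a symmetric $A$ and \emph{bounded} data $G_0=(F,g)$ whose $W^1_2$ solution satisfies $Du\notin L_P(\Omega)$.

Let us first see that this suffices. Suppose that $q\ge2$. If $q\ge P$, take $\omega=1$. Otherwise, put $t=(P/q)'$ and choose $0\le h\in L_t(\Omega)$ with $\int|Du|^qh=\infty$. Let $\omega=(\cM(h^t))^{1/t}$, so that $\omega\ge h$. Since $1/t=1-q/P<\theta$, the Coifman--Rochberg theorem \cite{CR} gives $\omega^{1/\theta}\in A_1(\bR^d)$, so $\omega$ has the form \eqref{m}. In both cases $Du\notin L_{q,\omega}$, and $\omega$ is bounded below on $\Omega$. A solution in the weighted space would therefore coincide with the $W^1_2$ solution, so none exists.

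If $q<2$, construct $\omega$ in this way for $q'$, and use the bounded weight $\omega^{1-q}$. If the conclusion of Theorem \ref{T1} held for it, then \eqref{est} would apply to all $W^1_2$ solutions. Since $\cT=\cT^*$, duality would give $\cT G_0\in L_{q',\omega}$, a contradiction.

\subsection{Proof of (a)}
Let $\Omega=B_2(0)$, let $e_1,e_2$ be the first two coordinate vectors, and put $\Xi=e_2\otimes e_1$ and $\nabla^\perp\psi=(-D_2\psi,D_1\psi,0,\dots,0)$. Define
\[
\vartheta=1-1/P,\quad\mu_+=\vartheta/\delta,\quad\mu_-=\delta/\vartheta,\quad\lambda=\mu_+/\mu_-,\quad\beta=2\lambda^{-P/2}\le8\delta^P .
\]
As $P$ is large, $\delta^{-1}\le\lambda\le\delta^{-2}$ and $\lambda\beta P$ is small. So there is a smooth $1$-periodic function $\varphi$ of mean zero with
\[
\vartheta\le1+\varphi\le\lambda,\qquad1+\varphi=\lambda\ \text{ on }[0,\beta],\qquad\int_0^1|\varphi|\le N\beta .
\]
Let $\Phi$ be periodic with $\Phi''=\varphi$.

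We construct smooth $u_k,\sigma_k,\mu_k$ on $\bR^d$ and decreasing open sets $E_k$. They will satisfy $\dv u_k=0$, $\dv\sigma_k=0$, $\delta\le\mu_k\le\delta^{-1}$, $|\mu_kDu_k-\sigma_k|\le1$, and, on $E_k$,
\begin{equation}\label{state}
(Du_k,\sigma_k,\mu_k)=
\begin{cases}
(\lambda^j\Xi,\ \mu_+\lambda^j\Xi,\ \mu_+)&\text{if }k=2j,\\
(\lambda^{j+1}\Xi,\ \mu_+\lambda^j\Xi,\ \mu_-)&\text{if }k=2j+1 .
\end{cases}
\end{equation}
Start with $u_0=x_1e_2$, $\sigma_0=\mu_+\Xi$, $\mu_0=\mu_+$, and $E_0=B_1(0)$. At step $k$, take $\zeta_k\in C_0^\infty(E_k)$ with $0\le\zeta_k\le1$ and $\zeta_k=1$ on an open set $E_k'$ of measure at least $\frac34|E_k|$. Let $h_k>0$ be small. Put $y_k=x_1/h_k$ for even $k$, and $y_k=x_2/h_k$ for odd $k$. For $k=2j$, set
\[
u_{k+1}=u_k+\lambda^jh_k^2\,\nabla^\perp\big(\zeta_k\Phi(y_k)\big),\quad\sigma_{k+1}=\sigma_k,\quad\mu_{k+1}=\frac{\mu_k}{1+\zeta_k\varphi(y_k)} .
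\]
For $k=2j+1$, set $u_{k+1}=u_k$ and
\[
\sigma_{k+1}=\sigma_k-\mu_+\lambda^jh_k\,e_2\otimes\nabla^\perp\big(\zeta_k\Phi'(y_k)\big),\quad\mu_{k+1}=\mu_k\big(1+\zeta_k\varphi(y_k)\big).
\]
Let $E_{k+1}=\{x\in E_k':y_k\in(0,\beta)+\mathbb Z\}$.

On $E_k$, an even step multiplies $Du_k$ by $1+\zeta_k\varphi(y_k)$, and an odd step multiplies $\sigma_k$ by this factor. In both cases there is an error, which vanishes on $E_k'$ and tends to zero uniformly as $h_k\to0$. Thus all the required properties hold for small $h_k$. We may also arrange that $h_k\le h_{k-1}/2$, that $\beta|E_k|/2\le|E_{k+1}|\le2\beta|E_k|$, and that on $E_k$
\[
c\lambda^{k/2}\le|Du_{k+1}|\le N\lambda^{k/2},\qquad|\sigma_{k+1}|\le N\lambda^{k/2}.
\]
Since $2\beta\lambda<1$, the functions $u_k-u_0$ converge in $\mathring W^1_2(\Omega)$ to a limit $u$, the $\sigma_k$ converge in $L_2(\Omega)$ to a limit $\sigma$, and $\mu_k\to\mu$ a.e. The pair $(u,0)$ solves \eqref{sys} with $A=\mu\,\Id$, $g=0$, and $F=\mu Du-\sigma$. Here $|F|\le1+\delta^{-1}$, whereas
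\[
\int_\Omega|Du+\Xi|^P\ge c^P\sum_j\lambda^{jP}|E_{2j}\setminus E_{2j+1}|\ge\tfrac12c^P|E_0|\sum_j\lambda^{jP}(\beta/2)^{2j}=\infty .
\]

It remains to check Assumption \ref{A1}. We have $\mu_{k+1}(x)=\Psi_k(x,\varphi(y_k))$, where $\Psi_k$ takes values in $[\delta,\delta^{-1}]$, is Lipschitz in $x$, and does not depend on $h_k$. We choose $h_k$ so small that $h_k$ times this Lipschitz constant is at most $\beta$. Then, on every ball of radius at most $h_k$, $\mu_{k+1}$ is within $\beta$ of a function of $y_k$ alone.

Next, $|\mu-\mu_k|\le N|\varphi(y_k)|$ a.e., because $\mu=\mu_{k+1}$ outside $E_{k+1}$ and $\varphi(y_k)=\lambda-1$ on $E_{k+1}$. Hence $(|\mu-\mu_k|)_B\le N\beta$ for every ball of radius at least $h_k$. For a ball of radius $r\in[h_{k+1},h_k)$ we compare $\mu$ with $\mu_{k+1}$, and for $r\ge h_0$ we compare it with the constant $\mu_0$. This gives Assumption \ref{A1} (i), for all balls in $\bR^d$, with $\rho=N\beta\le C\delta^m$. Part (ii) holds for any $\gamma>0$ and small $R_1$, since $\mu$ is constant near the sphere $\partial\Omega$. \qed

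\subsection{Proof of (b)}
We adapt the example of Meyers \cite{Me}. Let $\Omega=B_1(0)$, $\alpha=d/P$, and let $Z\ne0$ be a skew-symmetric matrix. Put
\[
v=|x|^{-\alpha}Zx,\qquad A\xi=\xi-\frac{\alpha(d-\alpha)}{d-1}\,\xi\Big(I-\frac{x\otimes x}{|x|^2}\Big).
\]
Then $\dv v=0$. The components of $v$ are $|x|^{1-\alpha}$ times spherical harmonics of degree one, and a computation in polar coordinates gives $\dv(ADv)=0$. So $u=v-Zx$ and $p=0$ solve \eqref{sys} with $F=-AZ$ and $g=0$, and $Du\in L_2\setminus L_P$. Finally, $|A-\Id|\le N/P$ and $A$ is continuous near $\partial\Omega$, so the assumptions hold with a constant $\nu$. \qed

\subsection{Proof of (c)}
We use the classical corner singularity; see \cite{Da}. Let $s=1-2/P$. The function $\sin(2s\phi_0)+s\sin(2\phi_0)$ is positive at $2\phi_0=\pi$ and negative at $2\phi_0=\pi/s$. Fix a zero $\phi_0$ in between. In polar coordinates $(r,\phi)$ of the $(x_1,x_2)$-plane, the function
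\[
\psi=r^{1+s}\Big(\frac{\cos((1+s)\phi)}{\cos((1+s)\phi_0)}-\frac{\cos((1-s)\phi)}{\cos((1-s)\phi_0)}\Big)
\]
is biharmonic for $|\phi|<\phi_0$. By the choice of $\phi_0$, it vanishes together with its gradient for $\phi=\pm\phi_0$. Hence $v=\nabla^\perp\psi$ vanishes on the sides of the wedge $\{|\phi|<\phi_0\}\times\bR^{d-2}$, and $\Delta v+\nabla\varpi=0$ inside it for some $\varpi$. Both $Dv$ and $\varpi$ are homogeneous of degree $-2/P$ in $(x_1,x_2)$.

Since $2\phi_0-\pi\le N/P$, there is a bounded domain $\Omega$ that coincides with the wedge near the origin and is locally a Lipschitz graph with constant $N/P$. It is obtained by bending a flat piece of the boundary of a smooth domain. Let $\zeta$ be a cutoff with small support that equals $1$ near the origin. Then $u=\zeta v$ and $p=\zeta\varpi-(\zeta\varpi)_\Omega$ satisfy
\[
\Delta u+\nabla p=\dv(v\otimes\nabla\zeta)+(Dv+\varpi I)\nabla\zeta,\qquad\dv u=v\cdot\nabla\zeta .
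\]
For $P>d+1$, the term $(Dv+\varpi I)\nabla\zeta$ is in $L_{d+1}$. It is therefore the divergence of a bounded field, namely the gradient of its Newtonian potential. So the data are bounded, while $Du\in L_2\setminus L_P$. This completes the proof of Theorem \ref{T2}. \qed

\end{document}
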